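\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Homogeneity on small connected subdigraphs]{Locally-finite digraphs that are homogeneous on small connected subdigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A digraph is $k$-connected-homogeneous if isomorphisms between its connected induced subdigraphs with at most $k$ vertices extend to automorphisms. We prove that a locally-finite $16$-connected-homogeneous digraph whose in- and out-degree differ is connected-homogeneous. The constant $16$ is best possible, and when both degrees equal some $d\geq2$ no constant will do. For arbitrary degrees, we show that the structure theorem of Gray and M\"oller for triangle-free connected-homogeneous digraphs holds under $16$-connected-homogeneity and, apart from one explicit family of finite digraphs, with no assumption on ends.
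\end{abstract}

\maketitle

\section{Introduction}

Our digraphs have no loops and no pairs of oppositely directed arcs. Connectedness, cycles and ends refer to the underlying graph. A digraph is \emph{connected-homogeneous}, or \emph{$C$-homogeneous}, if each isomorphism between two of its finite connected induced subdigraphs is the restriction of an automorphism.

Gray and M\"oller \cite{GM} began the classification of these digraphs. Their main theorem \cite[Theorem~4.1]{GM} concerns a connected locally-finite triangle-free $C$-homogeneous digraph with more than one end. It says that the digraph is highly arc-transitive, that its reachability digraph is bipartite and of one of four kinds, and that the descendants of a vertex form a tree if there are more than two ends. The classification was completed by Hamann and Hundertmark \cite{HH} for digraphs with more than one end, and by Hamann for locally-finite digraphs \cite{H1} and then for all countable digraphs \cite{H2}.

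All of these results assume the extension property for subdigraphs of every finite size, and their proofs apply it to arbitrarily long paths. Here we ask how much of this assumption is needed. Call a digraph \emph{$k$-$C$-homogeneous} if it has the extension property for connected induced subdigraphs with at most $k$ vertices. For undirected graphs the question has been studied in detail. Cameron \cite{Cam} showed that for finite graphs homogeneity on five vertices implies homogeneity. Gray \cite{Gray} showed that a locally-finite $3$-$C$-homogeneous graph with more than one end is $C$-homogeneous. Devillers, Fawcett, Praeger and Zhou \cite{DFPZ} proved that, with one possible class of exceptions, finite $7$-$C$-homogeneous graphs are $C$-homogeneous. We know of no such result for digraphs. There the answer turns out to depend on the degrees:

\begin{quote}\emph{A connected locally-finite $16$-$C$-homogeneous digraph whose in- and out-degree differ is $C$-homogeneous. This is false with $15$ in place of $16$. If both degrees equal $d\geq 2$, it is false with any constant in place of $16$.}\end{quote}

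The paper is arranged as follows. Section~2 contains definitions and a lemma on permutation groups. In Section~3 we show that a group which is transitive on the copies of certain small trees is transitive on walks of any length. This takes the place of the structure trees used in \cite{GM,HH}, and needs no assumption on ends. In Section~4 we prove our structure theorem, Theorem~\ref{main}. It gives the conclusions of \cite[Theorem~4.1]{GM} for infinite triangle-free $16$-$C$-homogeneous digraphs with any number of ends, and lists the finite ones. It also shows that $C$-homogeneity can fail only if both degrees are $2$ or the reachability digraph is the complement of a perfect matching. The result for unequal degrees is Theorem~\ref{unequal}. Section~5 gives the examples that prove sharpness, all of which have infinitely many ends. In Section~6 we show that $k=3$ suffices for digraphs with a triangle and more than one end. We do not treat digraphs with a triangle and at most one end; these always have equal degrees.

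The only deep result used is that a finite $6$-transitive group contains the alternating group, a consequence of the classification of finite simple groups (see \cite[Chapter~4]{CamBook}).

\section{Preliminaries: walks, reachability and permutation groups}

We write $x\to y$ for an arc, and $D^+(x)$ and $D^-(x)$ for the sets of out- and in-neighbours of $x$. A \emph{step} $(x,y)$ of a walk has \emph{sign} $+$ if $x\to y$ and $-$ if $y\to x$. The \emph{pattern} of a walk is its sequence of signs. A walk is \emph{alternating} if its signs alternate, and \emph{reduced} if it never reverses the step just taken. A cycle has \emph{type $(p,q)$} if it consists of two directed paths of lengths $p$ and $q$ with the same initial vertex and the same terminal vertex. A digraph is \emph{highly arc-transitive} if its automorphism group is transitive on the directed walks of each length. We write $\mathrm{desc}(u)$ and $\mathrm{anc}(u)$ for the subdigraphs induced by the vertices on directed walks from $u$ and to $u$, respectively.

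Two arcs are \emph{reachable} from each other if some alternating walk contains both. In an arc-transitive digraph $D$ the classes of this equivalence relation are all isomorphic to one digraph, the \emph{reachability digraph} $\Delta(D)$. It is \emph{bipartite} if each of its vertices is a source or a sink. We write $K_{a,b}$ for the complete bipartite digraph with $a$ sources and $b$ sinks, and $CP_n$ for $K_{n,n}$ with a perfect matching removed.

For an arc-transitive connected bipartite digraph $\Delta$, the digraph $DL(\Delta)$ of \cite{CPW} is obtained by gluing copies of $\Delta$, the \emph{blocks}, in a tree-like way so that every vertex is a source of one block and a sink of another. The \emph{line digraph} $L(E)$ has the arcs of $E$ as vertices, with $e\to f$ when the head of $e$ is the tail of $f$. Thus $DL(K_{a,b})$ is the line digraph of the tree with in-degree $a$ and out-degree $b$. Both this tree and $DL(K_{a,b})$ are $C$-homogeneous \cite[Theorem~4.1(iv)]{GM}.

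The digraph $J(r)$ has vertex set $\mathbb Z\times\{1,\dots,r\}$ and all arcs $(i,x)\to(i+1,y)$. Replacing $\mathbb Z$ by $\mathbb Z_m$ gives $J_m(r)$. These digraphs are $C$-homogeneous too \cite{GM,H1}.

Call a finite set $\Omega$ \emph{small} if $|\Omega|\leq4$ and \emph{large} otherwise. Put $\cS(\Omega)=\Sym(\Omega)$ if $\Omega$ is small and $\cS(\Omega)=\Alt(\Omega)$ if $\Omega$ is large. A group acting on $\Omega$ is \emph{full on $\Omega$} if the permutation group it induces contains $\cS(\Omega)$. By the result quoted in the introduction, this holds whenever the action is $\min(6,|\Omega|)$-transitive. A group acting on $\Omega_1,\dots,\Omega_r$ is \emph{full on $(\Omega_1,\dots,\Omega_r)$} if its image in $\prod\Sym(\Omega_i)$ contains $\prod\cS(\Omega_i)$. Maps are composed from right to left.

\begin{lem}\label{groups}
Let $H$ be full on $A$ and full on $B$.
\begin{enumerate}[(i)]
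\item If $H$ preserves a non-empty proper subset $R$ of $A\times B$, then $|A|=|B|$, and $R$ or its complement is the graph of a bijection.
\item If $A$ and $B$ are large, then either $H$ is full on $(A,B)$ or the two actions have the same kernel. The first alternative holds if $H$ is transitive on the quadruples consisting of two distinct points of $A$ and two distinct points of $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Each point of $B$ is related to the same number $s$ of points of $A$, where $0<s<|A|$, and every $s$-subset of $A$ arises in this way. So $|B|\geq\binom{|A|}{s}\geq|A|$. By symmetry equality holds throughout, which gives the claim.

(ii) Suppose that the kernel on $B$ is non-trivial on $A$. Then the image of $H$ contains $\Alt(A)\times1$. Its derived subgroup lies in $\Alt(A)\times\Alt(B)$ and projects onto $\Alt(B)$, so $H$ is full on $(A,B)$. The same holds with $A$ and $B$ interchanged. If the kernels coincide, then $|A|=|B|=q$, say. For $q\neq6$ every automorphism of the alternating group is induced by a permutation, so $H$ preserves a bijection $A\to B$. For $q=6$ the image of $H$ has order at most $720<30^2$. In neither case is $H$ transitive on the quadruples.
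\end{proof}

\section{Groups that are transitive on small trees}

In this section $X$ is a connected digraph in which every vertex has finite in-degree $a\geq2$ and finite out-degree $b\geq2$, and $G$ is a group acting on $X$. A \emph{copy} of a finite oriented tree $S$ is a homomorphism $S\to X$ that is injective on the neighbourhood of each vertex. A \emph{turn} of $S$ is a source or sink of degree at least $2$. The \emph{weight} of $S$ is its number of arcs plus its number of turns. We treat two settings at once.

\begin{enumerate}[(I)]
\item Here $a\leq b$ and $b\geq3$. A walk is \emph{admissible} if it is reduced. A \emph{test tree} is an oriented tree with at most $16$ vertices, diameter at most $6$ and weight at most $16$.
\item Here a walk is \emph{admissible} if all its steps have the same sign. A \emph{test tree} is an oriented tree with at most $16$ vertices, diameter at most $4$ and no alternating path of length $3$.
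\end{enumerate}

\begin{quote}\emph{Throughout this section we assume that $G$ is transitive on the copies of each test tree.}\end{quote}

\begin{thm}\label{rigid}
The group $G$ is transitive on the admissible walks of each pattern. In setting \textup{(I)} the digraph $X$ is a tree. In setting \textup{(II)} it has no directed cycle.
\end{thm}

This is a local-to-global statement in the spirit of those of Burger and Mozes \cite[Section~3]{BM} for undirected trees. The commutator used in its proof is a familiar device from simplicity proofs such as Higman's \cite{Hig}.

We need some terminology. A \emph{port} of an admissible walk $W$ of positive length is a non-empty set consisting of all vertices that extend $W$ admissibly by a step of a given sign. Its size is $a-1$, $a$, $b-1$ or $b$. A step into a port of size $1$ is \emph{forced}. This happens only in setting (I) with $a=2$, for a step of sign $-$ that follows one of sign $+$. In particular, two consecutive steps are never both forced.

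A \emph{leg} at a vertex $c$ is a walk from $c$ together with a port of that walk of size at least $2$. The walk must either have length $1$, or have length $2$ with its second step forced. A leg is determined by its first step and its signs, including the sign of the port. So an element of $G$ that fixes the first step fixes the walk and preserves the port.

Two legs at $c$ are \emph{twins} if they have the same signs and different first steps $(c,\ell)$ and $(c,\ell')$. Such a pair is a \emph{fork}. A \emph{stem} for the fork is an admissible walk $(c=p_0,p_1,\dots,p_m)$ with $m\geq1$ such that $\ell$ and $\ell'$ lie in a port of $(p_1,c)$. For a fork $F$ and a stem $Q$, let $K(F,Q)$ be the pointwise stabiliser in $G$ of $Q$ and the walks of both legs.

\begin{lem}\label{base}
Let $F$ be a fork at $c$ with ports $\Omega_1,\Omega_2$. Let $(Q,\Omega_3)$ be a leg such that $Q$ is a stem for $F$, and put $K=K(F,Q)$.
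\begin{enumerate}[(i)]
\item $K$ is full on each $\Omega_i$.
\item If $i\neq j$ and $\Omega_i,\Omega_j$ are both small or both large, then $K$ is full on $(\Omega_i,\Omega_j)$.
\item If all three ports are small, then $K$ is full on $(\Omega_1,\Omega_2,\Omega_3)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $t_i$ distinct points of $\Omega_i$ as leaves. Together with the walks of the three legs they give a copy of a tree; when $t_i=0$ we keep only the first step of the $i$th leg. If this is a test tree, then $K$ is transitive on all such choices of leaves. Every tree used below has at most $13$ vertices and diameter at most $6$. In setting (II) it has diameter at most $4$ and no alternating path of length $3$. So only the weight needs checking.

A leg with no leaves contributes $1$ to the weight. A leg with $t\geq1$ leaves contributes at most $t+2$ if its walk has length $1$, and at most $t+4$ otherwise. The vertex $c$ contributes at most $1$.

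For (i), take $\min(6,|\Omega_i|)$ leaves in $\Omega_i$ and no others. The weight is at most $1+10+1+1$.

For (ii) with small ports, take all but one point of each of the two ports. The weight is at most $1+7+7+1=16$. With large ports, take two points of each and apply Lemma~\ref{groups}(ii).

For (iii), take all but one point of each port. A leg whose walk has length $1$ contributes at most $5$. A leg whose walk has length $2$ occurs only when $a=2$, and contributes $4$ or $b+2$ according as its port has sign $-$ or $+$. In the second case the port has size $b-1\leq 4$. So the weight is at most $16$ unless we are in setting (I) with $a=2$ and $b\in\{4,5\}$.

Suppose that we are in this case and that (iii) fails. By (ii), the kernels of $K$ on $\Omega_2$ and on $\Omega_3$ each induce $\Sym(\Omega_1)$. Taking commutators, and arguing likewise for the other ports, we see that the image of $K$ contains $\prod\Alt(\Omega_i)$. Let $s_i$ be the sign character of the action on $\Omega_i$. By (ii) any two of these characters are independent, so $s_1s_2s_3=1$ on $K$. Since $G$ is transitive on the copies of the star formed by the three first steps, the corresponding relation holds for any three legs at $c$ with these signs and distinct first steps.

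First let the legs of $F$ begin with sign $+$. As $b\geq4$, they have a further twin, with port $\Omega_4$ say, whose first step is not that of $Q$. On the stabiliser of the four first steps we have $s_1s_2s_3=s_1s_4s_3=s_2s_4s_3=1$, and hence $s_3=1$. But these steps and the third leg with $|\Omega_3|-1$ leaves form a tree of weight at most $11$. So this stabiliser induces $\Sym(\Omega_3)$, a contradiction.

Now let the legs of $F$ begin with sign $-$. As $a=2$, the third leg begins with sign $+$. Take a twin of it, with port $\Omega_4$. On the stabiliser of the four first steps we have $s_3=s_4$. Consider these steps together with the third and fourth legs, each with all but one point of its port. Since $c$ is not a turn, this tree has weight at most $1+1+7+7=16$. So the stabiliser is full on $(\Omega_3,\Omega_4)$, again a contradiction.
\end{proof}

\begin{prop}\label{forks}
Let $F$ be a fork with ports $\Omega,\Omega'$, let $Q$ be a stem for $F$, and let $\Pi$ be a port of $Q$. Put $K=K(F,Q)$.
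\begin{enumerate}[(a)]
\item $K$ is full on $(\Omega,\Omega')$, and full on $\Pi$.
\item The subgroup of $K$ fixing any one or two given points of $\Pi$ is full on $(\Omega,\Omega')$.
\item If $\Omega$ is small, then the kernel $N$ of $K$ on $\Omega\cup\Omega'$ is full on $\Pi$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Q=(p_0,\dots,p_m)$, and let $(p_0,\ell)$ and $(p_0,\ell')$ be the first steps of $F$. We use induction on $m$, for all forks simultaneously. Fullness on $(\Omega,\Omega')$ follows from Lemma~\ref{base}(ii) if $m=1$, and from (b) for a shorter stem if $m>1$. If $|\Pi|=1$ there is nothing more to prove, so let $|\Pi|\geq2$.

We say that we are in the \emph{short case} if $(Q,\Pi)$ is a leg. Otherwise there is an $i\in\{m-1,m-2\}$ with $i\geq1$ such that $(p_i,\dots,p_m)$ and $\Pi$ form a leg and the step $(p_i,p_{i+1})$ of $Q$ is not forced. Put $Q_0=(p_0,\dots,p_i)$, and choose $p'\neq p_{i+1}$ in the port of $Q_0$ that contains $p_{i+1}$. The twin leg with first step $(p_i,p')$ has a port $\Pi'$, and its walk extends $Q_0$ to a stem $Q'$ for $F$. These two legs at $p_i$ form a fork. The reverse of $Q_0$ is a stem for it, and $\ell,\ell'$ lie in a port of this stem. Since $i<m$, part (b) applies and gives the following.
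\begin{equation}\label{hs}
\parbox{0.82\textwidth}{For each $\sigma\in\cS(\Pi)$ there is $h_\sigma\in K(F,Q)\cap K(F,Q')$ that induces $\sigma$ on $\Pi$ and fixes $\Pi'$ pointwise.}
\end{equation}
Hence $K$ is full on $\Pi$. In the short case this is Lemma~\ref{base}(i). So (a) holds.

\medskip\noindent\textbf{Case 1:} \emph{$\Omega$ is small.}
It is enough to prove (c). Indeed, $N$ is then $2$-transitive on $\Pi$, so $K$ is the product of $N$ with the stabiliser of any two points of $\Pi$, and (b) follows from (a).

If $\Pi$ is large, then (c) follows from (a), because $K/N$ is soluble. If $\Pi$ is small and we are in the short case, then (c) follows from Lemma~\ref{base}(iii). Otherwise, (c) for the stem $Q_0$ gives $g\in K(F,Q_0)$ that fixes $\Omega\cup\Omega'$ pointwise and sends $p_{i+1}$ to $p'$. This element maps $Q$ to $Q'$ and $\Pi$ to $\Pi'$. Put
\[ x=h_\sigma\, g^{-1}h_\sigma^{-1}g .\]
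The element $g^{-1}h_\sigma^{-1}g$ fixes $Q$ and $\Pi$ pointwise, and agrees with $h_\sigma^{-1}$ on the walks and ports of $F$. Hence $x$ lies in $N$ and induces $\sigma$ on $\Pi$. This proves (c).

\medskip\noindent\textbf{Case 2:} \emph{$\Omega$ is large.}
We show that the kernel $M$ of $K$ on $\Pi$ is full on $(\Omega,\Omega')$, which gives (b). If $\Pi$ is small this holds because $K/M$ is soluble, so let $\Pi$ be large. The image of $M$ in $\Sym(\Omega)\times\Sym(\Omega')$ is normalised by $\Alt(\Omega)\times\Alt(\Omega')$. It therefore suffices to show that $M$ is non-trivial on both $\Omega$ and $\Omega'$.

Suppose that $M$ is trivial on $\Omega$, say. By Lemma~\ref{groups}(ii), $K$ has the same kernel on $\Omega$ as on $\Pi$. In the short case this contradicts Lemma~\ref{base}(ii). Otherwise, (a) for $Q_0$ gives an element of $K(F,Q_0)$ sending $p_{i+1}$ to $p'$. Conjugating by it, we see that $K(F,Q')$ has the same kernel on $\Omega$ as on $\Pi'$. So every $h_\sigma$ in \eqref{hs} is trivial on $\Omega$, and hence on $\Pi$. This is a contradiction.
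\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
The group $G$ is transitive on arcs. So it suffices to show that the pointwise stabiliser of an admissible walk $W$ is transitive on each port $\Pi$ of $W$ with $|\Pi|\geq2$. If $(W,\Pi)$ is a leg, this follows by considering a test tree. Otherwise, as in the last proof, $(W,\Pi)$ ends with a leg of a fork for which the rest of $W$, reversed, is a stem. Proposition~\ref{forks}(a) then applies.

Suppose that some admissible walk runs once round a cycle. We may choose its starting point so that its last step is not forced. Replacing the last vertex by another vertex of the same port gives a walk that has the same pattern but is not closed. This is impossible.
\end{proof}

\begin{thm}\label{desc}
In setting \textup{(II)}, $\mathrm{desc}(u)$ and $\mathrm{anc}(u)$ are trees for every vertex $u$.
\end{thm}

\begin{proof}
Let $\ell$ and $\ell'$ be distinct out-neighbours of a vertex $c$.

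\medskip\noindent\textbf{Claim.} \emph{The pointwise stabiliser of $\{c,\ell,\ell'\}\cup X^+(\ell)$ is transitive on the directed walks of each length that start at $\ell'$.}

\medskip
Let $(c=p_0,\ell'=p_1,\dots,p_m)$ be a directed walk, and let $N_m$ be the pointwise stabiliser of this walk, $\ell$ and $X^+(\ell)$. We show by induction that $N_m$ is transitive on $\Pi=X^+(p_m)$. For $m=1$ this follows from Proposition~\ref{forks}(a). For $m\geq2$, take $g\in N_{m-1}$ with $p'=g(p_m)\neq p_m$, and put $\Pi'=X^+(p')$. By Proposition~\ref{forks}(a), the pointwise stabiliser $K$ of $p_0,\dots,p_m,p'$ is full on $(\Pi,\Pi')$.

Let $L$ be the kernel of $K$ on $X^+(c)\setminus\{\ell'\}$, so that $K/L$ embeds in the symmetric group of degree $b-1$. If $b=2$ then $L=K$. If $b=3$ then $L$ contains the derived subgroup of $K$, and if $b=4$ it contains the second derived subgroup. If $b\geq5$ then $L$ is full on $(\Pi,\Pi')$, since $(b-1)!<b!/2$. In every case $L$ is transitive on $\Pi\times\Pi'$.

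Given $y,\tilde y\in\Pi$, choose $h\in L$ that sends $y$ to $\tilde y$ and fixes $g(y)$. Then $hg^{-1}h^{-1}g$ lies in $N_m$ and sends $y$ to $\tilde y$. This proves the claim.

\medskip
It remains to show that a directed walk is determined by its two ends. Suppose not. As there are no directed cycles, there are two directed walks from some $c$ to some $z$ that begin with different arcs $c\to\ell$ and $c\to\ell'$. Let their lengths be $i\geq j$ respectively, with $i$ as small as possible. Then $i\geq2$. Let $x$ be the vertex after $\ell$ on the first walk. By the claim, every vertex reached from $\ell'$ by a directed walk of length $j-1$ is reached from $x$ by one of length $i-2$. The stabiliser of $c,\ell,\ell'$ is transitive on $X^+(\ell)$, so the same holds with any other out-neighbour of $\ell$ in place of $x$. Thus two directed walks of length $i-1$ from $\ell$ to $z$ begin with different arcs. This contradicts the choice of $i$.
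\end{proof}

\section{$16$-connected-homogeneous digraphs without triangles}

A $2$-$C$-homogeneous digraph is vertex- and arc-transitive, so it has a well-defined in-degree, out-degree and reachability digraph.

\begin{thm}\label{main}
Let $D$ be a connected locally-finite triangle-free $16$-$C$-homogeneous digraph with in-degree $a\geq1$ and out-degree $b\geq 1$. Then either $D\cong J(b)$, or $D\cong J_m(b)$ for some $m\geq4$, or all of the following hold:
\begin{enumerate}[(i)]
\item $D$ is infinite and highly arc-transitive;
\item $\mathrm{desc}(u)$ and $\mathrm{anc}(u)$ are trees for every vertex $u$;
\item $\Delta(D)$ is bipartite, and is an even cycle, $K_{a,b}$, $CP_{a+1}$ or an infinite semiregular tree;
\item unless $a=b=2$ or $\Delta(D)\cong CP_{a+1}$, the digraph $D$ is a tree or is isomorphic to $DL(K_{a,b})$, and so is $C$-homogeneous.
\end{enumerate}
\end{thm}

In particular, the only finite examples are the digraphs $J_m(b)$. Before proving the theorem we deduce the result stated in the introduction.

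\begin{thm}\label{unequal}
Let $D$ be a connected locally-finite digraph with constant in-degree $a$ and out-degree $b$, where $a\neq b$. The following are equivalent:
\begin{enumerate}[(i)]
\item $D$ is $16$-$C$-homogeneous;
\item $D$ is $C$-homogeneous;
\item $D$ is a tree or $D\cong DL(K_{a,b})$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{main} it is enough to show that an arc-transitive digraph with $a\neq b$ has no triangle. Suppose that each arc lies in $\lambda$ directed triangles. Counting those at a given vertex gives $a\lambda=b\lambda$, so $\lambda=0$.

Now consider triangles with $x\to y\to z$ and $x\to z$. Let each arc play the roles of $xy$, $yz$ and $xz$ in $\lambda_1$, $\lambda_2$ and $\lambda_3$ of them respectively. Counting the triangles in which a given vertex is $x$, $z$ or $y$ gives $b\lambda_1=b\lambda_3$, $a\lambda_2=a\lambda_3$ and $a\lambda_1=b\lambda_2$. So all $\lambda_i$ are $0$.
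\end{proof}

We turn to the proof of Theorem~\ref{main}. If $a=1$ or $b=1$, then $D$ has at most one cycle, and any cycle is directed. By vertex-transitivity $D$ is then a directed cycle or a tree, and the theorem holds. So for the rest of this section we assume that $a,b\geq2$ and that $D$ is neither $J(b)$ nor any $J_m(b)$. Put $G=\Aut(D)$.

Let $T$ be a connected induced subdigraph with at most $10$ vertices. Let $A$ be the set of all vertices outside $T$ that have a prescribed non-empty set of arcs to and from $T$. Then $A$ is independent, as $D$ is triangle-free. By $16$-$C$-homogeneity the pointwise stabiliser of $T$ is therefore full on $A$. We use this whenever we apply Lemma~\ref{groups}(i).

\subsection*{Short cycles}

\begin{lem}\label{short}
Every $4$-cycle of $D$ is alternating, and $D$ has no $5$-cycle.
\end{lem}

\begin{proof}
For an arc $u\to v$, the sets $D^+(u)\setminus\{v\}$ and $D^+(v)$ have different sizes. By Lemma~\ref{groups}(i), the arcs between them in a given direction are either all present or all absent. By arc-transitivity, which of these holds does not depend on the arc. The same is true of $D^-(v)\setminus\{u\}$ and $D^-(u)$.

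Suppose that there is a cycle of type $(2,2)$. Then vertices with a common in-neighbour have the same out-neighbours, and dually. Hence $D^+(u)=D^-(w)$ whenever $u\to v\to w$. So the sets $D^+(u)$ partition the vertices. Each part is completely joined to one part by its outgoing arcs and to one part by its incoming arcs. Thus $D$ is $J(b)$ or some $J_m(b)$, contrary to assumption.

Suppose that there is a cycle $u\to v\to w\to v'\leftarrow u$ of type $(3,1)$, and take $w'\in D^+(v)\setminus\{w\}$. The first paragraph, applied to $u\to v$, gives $w'\to v'$. Applied to $w\to v'$, it gives an arc from each vertex of $D^-(v')\setminus\{w\}$ to each vertex of $D^-(w)$. So $w'\to v$, which is impossible.

\medskip\noindent\textbf{Claim.} \emph{Let $(u,v,u')$ be an alternating path. Let $A$ be the set of in-neighbours of $u$ not adjacent to $u'$, and define $A'$ symmetrically. Then there is no arc between $A$ and $A'$.}

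\medskip
Some automorphism fixes $v$ and interchanges $u$ and $u'$. So if there is one such arc, then there are arcs in both directions. The stabiliser of $u,v,u'$ is transitive on $A$, so there are $t\in A$ and $t',t''\in A'$ with $t'\to t\to t''$. Together with $u'$ these form a cycle of type $(3,1)$. This proves the claim.

\medskip
Suppose that there is a directed $4$-cycle. As there is no cycle of type $(2,2)$, for every arc $u\to v$ the arcs from $D^+(v)$ to $D^-(u)$ form a perfect matching. Take $u'\in D^-(v)\setminus\{u\}$. The stabiliser of $u,v,u'$ then preserves a bijection $D^-(u)\to D^-(u')$. By the cases already excluded, these two sets are the sets $A$ and $A'$ of the claim. So all the paths $(t,u,v,u',t')$ with $t\in A$ and $t'\in A'$ are induced, and the stabiliser is transitive on $A\times A'$. This is a contradiction. Hence every $4$-cycle is alternating.

Any $5$-cycle is induced. The claim excludes those of type $(3,2)$ and those with two sinks. Every other $5$-cycle consists of a directed path $(v_0,\dots,v_4)$ and an arc between $v_0$ and $v_4$. Suppose that there is one, and consider the arcs between $D^-(v_1)$ and $D^+(v_3)$ that run in the same direction as this arc.

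They cannot all be present. If they run from $D^+(v_3)$ to $D^-(v_1)$, we would have several directed paths of length $2$ from $v_4$ to $v_1$. If they run the other way, every directed path of length $4$ would have an arc from its first vertex to its last. For $v_5\in D^+(v_4)$ we would then have $v_0\to v_4\to v_5$ and $v_0\to v_1\to v_5$.

So by Lemma~\ref{groups}(i) the stabiliser of any directed path $(v_1,v_2,v_3)$ preserves a bijection $D^-(v_1)\to D^+(v_3)$. Take $v_3'\in D^+(v_2)\setminus\{v_3\}$. Then the stabiliser of $v_1,v_2,v_3,v_3'$ preserves a bijection $D^+(v_3)\to D^+(v_3')$. However, for all $x\in D^+(v_3)$ and $x'\in D^+(v_3')$ the vertices $v_1,v_2,v_3,v_3',x,x'$ induce a tree, by the cases already excluded. So this stabiliser is transitive on $D^+(v_3)\times D^+(v_3')$, a contradiction.
\end{proof}

The proof of the next lemma follows that of \cite[Theorem~4.6]{GM}, whose last case comes from \cite{GMac}.

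\begin{lem}\label{squares}
If $D$ has a $4$-cycle, then either $\Delta(D)\cong K_{a,b}$, or $a=b\geq3$ and $\Delta(D)\cong CP_{a+1}$.
\end{lem}

\begin{proof}
For an arc $u\to v$, consider the arcs from $D^-(v)\setminus\{u\}$ to $D^+(u)\setminus\{v\}$. There is at least one. If all are present, then $\Delta(D)\cong K_{a,b}$. Otherwise Lemma~\ref{groups}(i) shows that $a=b\geq3$ and that they form a perfect matching or the complement of one. For $a=3$ these two possibilities coincide. Fix a vertex $x$ and write $D^+(x)=\{p_1,\dots,p_a\}$.

Suppose that the arcs form the complement of a perfect matching. Then two vertices with a common out-neighbour have exactly $a-1$ of them. For each $i$ there is a unique vertex $u_i$ with $D^+(u_i)\cap D^+(x)=D^+(x)\setminus\{p_i\}$, and $u_i$ has one further out-neighbour $q_i$. For $i\neq j$ the vertices $u_i$ and $u_j$ share $a-2\geq1$ out-neighbours in $D^+(x)$, so $q_i=q_j$. Call this vertex $q$. Then the sources $x,u_1,\dots,u_a$ and the sinks $q,p_1,\dots,p_a$ carry a whole reachability class. No two of the sources are adjacent, so none of them is one of the sinks. Hence the class is a copy of $CP_{a+1}$.

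Suppose that the arcs form a perfect matching and $a\geq4$. Then two vertices with a common out-neighbour have exactly two, and dually. Let $r_{ij}\neq x$ be the other common in-neighbour of $p_i$ and $p_j$. By Lemma~\ref{short} the paths $(r_{12},p_1,x,p_3,r_{23})$ and $(r_{12},p_1,x,p_3,r_{34})$ are induced. But an automorphism fixing $r_{12},p_1,x,p_3$ fixes $p_2$, and hence fixes $r_{23}\neq r_{34}$. This is a contradiction.
\end{proof}

\begin{lem}\label{girth}
If $a\leq b$, $b\geq3$ and $D$ has no $4$-cycle, then $D$ has no cycle of length less than $8$.
\end{lem}

\begin{proof}
Let $(v_0,\dots,v_{g-1})$ be a shortest cycle, and suppose that $g\in\{6,7\}$. Every copy of a tree of diameter at most $g-2$ is then an induced subdigraph. We use ports as in setting (I). Call $v_i$ \emph{free} unless $a=2$ and $v_i$ is a sink of the cycle. A step that passes through a free vertex along the cycle, in either direction, is not forced.

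Let $A$ be the port of $(v_2,v_1)$ containing $v_0$, and let $\Omega$ be the port of $(v_{g-3},v_{g-2})$ containing $v_{g-1}$. The stabiliser of $v_1,\dots,v_{g-2}$ is transitive on $A$ and on $\Omega$. As there are no $4$-cycles, adjacency is a bijection $\Omega\to A$. In particular, if $v_{g-2}$ is free then so is $v_1$. Relabelling shows that $v_{i+3}$ is free whenever $v_i$ is, with indices taken modulo $g$. Since no two sinks are consecutive, some two consecutive vertices are free. We may take these to be $v_{g-3}$ and $v_{g-2}$.

Choose $v'\neq v_{g-2}$ in the port of $(v_{g-4},v_{g-3})$ containing $v_{g-2}$. Some automorphism fixes $v_1,\dots,v_{g-3}$ and sends $v_{g-2}$ to $v'$; let $\Omega'$ be the image of $\Omega$. Adjacency is also a bijection $\Omega'\to A$, so the stabiliser of $v_1,\dots,v_{g-2},v'$ preserves a bijection $\Omega\to\Omega'$. But these vertices, with one vertex from each of $\Omega$ and $\Omega'$, form a tree of diameter $g-2$. So the stabiliser is transitive on $\Omega\times\Omega'$. As $|\Omega|\geq2$, this is a contradiction.
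\end{proof}

\subsection*{Proof of the structure theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{short}, every copy in $D$ of a test tree of setting (II) is an embedding onto an induced subdigraph. So $G$ is transitive on such copies, and Theorems~\ref{rigid} and~\ref{desc} give (i) and (ii).

Suppose that $a=b=2$. An automorphism that fixes an arc then fixes every arc reachable from it. But the stabiliser of $u\to v$ interchanges the two arcs leaving $v$, so these are not reachable from $u\to v$. Thus $\Delta(D)$ is bipartite, and being $2$-regular it is an even cycle or an infinite line.

Now let $(a,b)\neq(2,2)$. Reversing all arcs if necessary, we may assume that $a\leq b$ and $b\geq3$. If $D$ has no $4$-cycle, then by Lemma~\ref{girth} every copy of a test tree of setting (I) is an embedding onto an induced subdigraph. So $D$ is a tree by Theorem~\ref{rigid}. By Lemma~\ref{squares}, it remains to show that $\Delta(D)\cong K_{a,b}$ implies $D\cong DL(K_{a,b})$.

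Define $E$ as follows. Its vertices are the reachability classes of $D$. Each vertex $v$ of $D$ gives an arc from the class of the arcs entering $v$ to the class of the arcs leaving $v$. There are no loops or oppositely directed arcs in $E$, since there are none in $D$. There are no parallel arcs, since $D$ has no cycle of type $(2,2)$. So $E$ is a connected digraph with in-degree $a$ and out-degree $b$, the group $G$ acts on it, and $D=L(E)$. By (ii), $E$ has no directed cycle.

\medskip\noindent\textbf{Claim.} \emph{$E$ has no cycle of length less than $7$.}

\medskip
Let $C=(v_0,\dots,v_{g-1})$ be a shortest cycle, with $g\leq6$ and $v_0$ a sink of $C$. It has no chords. Let $e$ be the arc $v_{g-1}\to v_0$. As $b\geq3$, there is an arc $e'$ from $v_{g-1}$ to a vertex $w$ outside $C$. Let $Y$ consist of the arcs of $C$ other than $e$, one arc leaving each sink of $C$ other than $v_0$, and one arc entering each source of $C$. Choose the last of these so that their tails are not $w$.

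Then $Y$ induces a connected subdigraph of $D$ with at most $10$ vertices. No arc of $Y$ has tail $v_0$ or $w$. So the neighbours of $e$ in $Y$, and likewise those of $e'$, are exactly the arcs of $Y$ with head $v_{g-1}$, and there is at least one. Hence some element of $G$ fixes $Y$ pointwise and sends $e$ to $e'$. But it fixes the arc $v_1\to v_0$, and so cannot send $v_0$ to $w$. This proves the claim.

\medskip
Let $S$ be a test tree of setting (I). At each turn of $S$ attach a pendant arc in the missing direction. The resulting tree $S^+$ has at most $16$ arcs and diameter at most $6$, and $L(S^+)$ is connected. Each copy of $S$ in $E$ extends to a copy of $S^+$, which is injective by the claim. Its arcs therefore induce a subdigraph of $D$ isomorphic to $L(S^+)$. So $G$ is transitive on the copies of $S$ in $E$. By Theorem~\ref{rigid}, $E$ is a tree, and $D=L(E)\cong DL(K_{a,b})$.
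\end{proof}

\section{Constructions showing that the results are sharp}

Our first example is built from a finite graph with a high degree of arc-transitivity, as are the extremal undirected examples in \cite{DFPZ}. Let $\Sigma$ be Tutte's $8$-cage \cite{Tutte}. This is a cubic graph of girth $8$ whose automorphism group is transitive on reduced walks of length $5$. Subdivide every edge of $\Sigma$ once, and direct all arcs towards the new vertices. Call the resulting bipartite digraph $\Delta$.

\begin{prop}\label{fifteen}
The digraph $D=L(DL(\Delta))$ is triangle-free, with in-degree $2$, out-degree $3$ and infinitely many ends. It is $15$-$C$-homogeneous but not $16$-$C$-homogeneous.
\end{prop}

\begin{proof}
The first sentence is clear. The digraph of reachability classes of $D$ is $E=DL(\Delta)$, which has girth $16$. So $D$ is neither a tree nor $DL(K_{2,3})$, and by Theorem~\ref{unequal} it is not $16$-$C$-homogeneous.

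A connected induced subdigraph of $D$ with at most $15$ vertices is the set of arcs of a subtree $R$ of $E$. This subtree has no turns, since a turn would disconnect its line digraph. So two arcs of $R$ have the same head or the same tail exactly when they have a common out- or in-neighbour in $L(R)$. An isomorphism between two such subdigraphs of $D$ is therefore induced by an isomorphism $\varphi$ between subtrees of $E$.

Let $R_0$ be the intersection of $R$ with a block, and suppose that it has $e\geq1$ arcs and $i$ non-leaf vertices. Each non-leaf vertex of $R_0$ meets an arc of $R$ outside the block, so $e+i\leq15$. We show that $\varphi|_{R_0}$ extends to an isomorphism of blocks.

Let $I$ be the set of vertices of $\Sigma$ that are non-leaf vertices of $R_0$, and put $t=|I|$. If $t=0$, then $R_0$ lies in one subdivided edge and the assertion is clear. If $t\geq2$, then the edges of $\Sigma$ contained in $R_0$ join $I$ into a tree. If this tree has $l$ leaves, then $e+i\geq t+3(t-1)+l$. This is at least $16$ if $t\geq5$, or if $t=4$ and $l=3$.

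So for $t\geq1$ the set $I$ is a path with at most four vertices. Extend it at both ends, along edges that contain an arc of $R_0$, to a reduced walk of length $t+1\leq5$ in $\Sigma$. Some isomorphism of blocks maps this walk to the corresponding walk for $\varphi(R_0)$. It agrees with $\varphi$ on $R_0$, because each vertex of $I$ lies on just one further edge of $\Sigma$.

Now extend $\varphi$ block by block, working outwards from $R$, as in the proof of \cite[Theorem~4.7]{GM}. On each block that contains no arc of $R$, the image of only one vertex is prescribed. Since $\Aut(\Delta)$ is transitive on sources and on sinks, the extension always exists. We obtain an automorphism of $E$, and hence of $D$.
\end{proof}

For equal degrees we use double covers of the digraphs $M(n,m)$, which are $C$-homogeneous for $n\geq3$ and $m\geq2$ by \cite[Proposition~5.3]{GM}. Given a group $H$ with generators $a_1,\dots,a_n$, let $M(H)$ have vertex set $H\times\{1,\dots,n\}$ and arcs
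\[ (f,i)\to(fa_i,j)\qquad(j\neq i).\]
If $\bar F$ is the free product of $n$ cyclic groups of order $m$, then $M(\bar F)\cong M(n,m)$.

\begin{prop}\label{equal}
For all $d\geq2$ and all $k$ there is a connected triangle-free digraph with in- and out-degree $d$, reachability digraph $CP_{d+1}$ and infinitely many ends that is $k$-$C$-homogeneous but not $C$-homogeneous.
\end{prop}

\begin{proof}
Put $n=d+1$ and choose $m>\max(k,2)$. Let
\[ F=\langle a_1,\dots,a_n\mid a_1^m=\dots=a_n^m,\ a_1^{2m}=1\rangle ,\]
an amalgamated product of $n$ cyclic groups of order $2m$. The element $z=a_1^m$ is central of order $2$, and $F/\langle z\rangle=\bar F$. So $D=M(F)$ is a double cover of $M(\bar F)$, with covering transformation $(f,i)^*=(fz,i)$. It is connected, triangle-free and infinitely ended. Its reachability classes are the copies of $CP_n$ with sources $(fa_i^{-1},i)$ and sinks $(f,j)$, one for each $f\in F$.

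Let $\Gamma$ and $\bar\Gamma$ be the Cayley digraphs of $F$ and $\bar F$. Then $\bar\Gamma$ is a tree of directed $m$-cycles. A closed walk in $\bar\Gamma$ lifts to a closed walk in $\Gamma$ exactly when the sum of its winding numbers round these cycles is even. Hence every automorphism of $\bar\Gamma$ lifts to $\Gamma$, and every word representing $z$ has length at least $m$.

Identify $(f,i)$ with the arc $f\to fa_i$. Then $D$ is obtained from $L(\Gamma)$ by deleting the adjacencies between arcs that project to consecutive arcs of an $m$-cycle. An automorphism of $M(\bar F)$ permutes the reachability classes, so it is induced by an automorphism of $\bar\Gamma$. It therefore lifts to $D$.

The distance from $v$ to $v^*$ is at least $m>k$. So a connected induced subdigraph of $D$ with at most $k$ vertices projects isomorphically onto an induced subdigraph of $M(\bar F)$. Let $\varphi$ be an isomorphism between two such subdigraphs of $D$. Its projection extends to an automorphism of $M(\bar F)$. One of the two lifts of this automorphism agrees with $\varphi$ at one vertex, and hence everywhere by connectedness. Thus $D$ is $k$-$C$-homogeneous.

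In the reachability class of the arcs leaving $(f,i)$, the only sink that is not an out-neighbour of $(f,i)$ is $(fa_i,i)$. So $\Aut(D)$ commutes with the map $(f,i)\mapsto(fa_i,i)$, and hence with its $m$th power $v\mapsto v^*$. Put
\[ v_t=(a_1^t,1),\qquad x_t=(a_1^t,2),\qquad s_t=(a_1^ta_3^{-1},3),\]
and let $P$ consist of $v_0$ and all $v_t,x_t,s_t$ with $1\leq t\leq m$. This set is connected, because $v_{t-1}\to x_t\leftarrow s_t\to v_t$.

For $j\in\{2,3\}$ let $y_j=(a_j^{-1},j)$, which is not in $P$. Its neighbours are $(1,i)$ and $(a_j^{-1}a_i^{-1},i)$ for $i\neq j$. Normal forms show that the only one of these in $P$ is $v_0$. So the map that fixes $P$ and sends $y_3$ to $y_2$ is an isomorphism between connected induced subdigraphs. It does not extend to an automorphism, since $y_3=s_m^*$ is fixed whenever $s_m$ is.
\end{proof}

The case $d=2$ shows that the exception $a=b=2$ in Theorem~\ref{main}(iv) is needed, and the cases $d\geq3$ show the same for the other exception. No increase in the constant removes either of them.

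\section{$3$-connected-homogeneous digraphs with triangles}

Let $T(r)$ be the Cayley digraph of the free product of $r$ cyclic groups of order $3$. It is a tree of directed triangles with $r$ triangles at each vertex, and it is $C$-homogeneous. The next result is \cite[Theorem~7.1]{GM} under a weaker hypothesis. Its proof begins as in \cite{GM}, and a parity argument then replaces the classification of homogeneous tournaments.

\begin{thm}\label{triangles}
A connected locally-finite $3$-$C$-homogeneous digraph $D$ with more than one end and with a triangle is isomorphic to $T(r)$ for some $r\geq2$.
\end{thm}

\begin{proof}
We use the following consequence of Dunwoody's theorem \cite{Dun}, which needs only vertex- and arc-transitivity; see \cite[Section~2 and Lemma~7.3]{GM}. There are a tree $T$ on which $\Aut(D)$ acts, an equivariant map $\phi$ from the vertices of $D$ to those of $T$, and an integer $N>0$ with two properties. Adjacent vertices of $D$ have images at distance $N$. For every vertex $u$, the images of the neighbours of $u$ meet at least two components of $T-\phi(u)$.

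Neighbours of $u$ that map to different components have images at distance $2N$, and so are not adjacent. Every triangle contains a directed path of length $2$. By arc-transitivity, each in-neighbour of $u$ is therefore adjacent to an out-neighbour of $u$, and vice versa. So each component that receives a neighbour of $u$ receives one of each kind. Hence, for each orientation of a path of length $2$, some induced copy has ends whose images are at distance $2N$. By $3$-$C$-homogeneity all induced copies do.

It follows that two neighbours of $u$ are adjacent exactly when they map to the same component. It also follows that there is no induced cycle of length at least $4$, since going round one would give a closed reduced walk in $T$. So the maximal $2$-connected subdigraphs of $D$ are finite tournaments.

Let $B$ be one of them. Its stabiliser is transitive on its arcs and vertices, and induces on $B$ a group of odd order. Let $B$ have out-degree $d$, and let the ends of an arc $x\to y$ have $\lambda$ common out-neighbours in $B$. Then $d-1-\lambda$ vertices $w$ of $B$ satisfy $x\to w\to y$, and $d-\lambda$ satisfy $y\to w\to x$. Each of these two sets is empty or an orbit of the stabiliser of the arc, so its size is zero or odd. Hence $d-1-\lambda=0$. Thus $B$ has no transitive triangle, and so it is a directed triangle. The result follows by vertex-transitivity.
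\end{proof}

Combining this with Theorem~\ref{main} covers every class of digraphs studied in \cite{GM}.

\begin{corol}
Let $D$ be a connected locally-finite $16$-$C$-homogeneous digraph that is triangle-free or has more than one end. Then $D$ is $C$-homogeneous, unless its in- and out-degree are both $2$ or $\Delta(D)$ is the complement of a perfect matching.
\end{corol}

\end{document}
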